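\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bP}{{\mathbb P}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tSig}{\widetilde{\Sigma}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Prym varieties isogenous to Jacobians]{A sharp bound for families of Prym varieties isogenous to Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

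\maketitle

\section*{Introduction}

A double cover $\tX\ra X$ of smooth connected projective curves has a {\it Prym variety}, the anti-invariant part of the Jacobian of $\tX$. A basic question about these varieties is when they are Jacobians. Recillas \cite{rec} showed that the Jacobian of a general tetragonal curve is the Prym variety of an \'etale double cover of a trigonal curve. By the work of Mumford \cite{mum} and Shokurov \cite{sho}, in large genus the Prym variety of an \'etale cover can be a Jacobian only if $X$ is hyperelliptic or trigonal.

These theorems rest on the singularities of the theta divisor, which an isogeny does not preserve, and much less is known up to isogeny. Nor should one expect the Clifford index to govern isogenies: the tetragonal construction over a base of positive genus, studied by Izadi and Lange \cite{il}, produces isogenous Prym varieties over curves of arbitrarily high Clifford index (see \cite{ils}). What one can hope to bound is the number of moduli on which such coincidences depend. A very general Prym variety of dimension at least $4$ is not isogenous to a Jacobian (Naranjo--Pirola \cite{np}, Marcucci--Pirola \cite{mp}). For isogenies between two Jacobians, and between two Prym varieties, Marcucci--Naranjo--Pirola \cite{mnp} and Laface--Mart\'inez \cite{lm} treated subvarieties of codimension at most $(g-5)/3$ in moduli, that is, families with about $8g/3$ parameters or more.

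In this paper we determine, in all large genera, the largest dimension of a family of Jacobians which are isogenous to Prym varieties. It is the dimension of Recillas' family.

\begin{theorem}\label{thm01}
Let $Z\subset\cM_g$ be an irreducible subvariety. Assume that $\dim Z\geq 2g+5$, or that $\dim Z=2g+4$ and $g\geq 37$. Then the Jacobian of a very general curve of $Z$ is not isogenous to the Prym variety of any double cover, \'etale or ramified.
\end{theorem}

No assumption is made on the degree of the isogeny, on its compatibility with the polarizations, or on the gonality of the curves. The tetragonal locus has dimension $2g+3$, so the result is optimal for $g\geq 37$, and off by at most one for smaller $g$. In terms of the Prym map $\cR_g\ra\cA_{g-1}$, it says that for $g\geq 38$ a family of Prym varieties isogenous to Jacobians has at most $2g+1$ moduli, the number attained over trigonal curves.

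As in \cite{mnp} and \cite{lm}, which follow a suggestion of Voisin \cite[Remark 4.2.5]{bp}, we start from the infinitesimal variation of Hodge structure. It places a canonical and a Prym-canonical curve in the same projective space, on many common quadrics. In our range these quadrics need not determine either curve. We therefore prove the following structure theorem. For $r=0$ it gives the surface of minimal degree in the theorem of Enriques, Babbage and Petri.

\begin{theorem}\label{thm02}
Let $C\subset\bP^{g-1}$ be a smooth canonical curve and $X\neq C$ an integral nondegenerate curve in $\bP^{g-1}$. Let $r$ be the rank of the restriction to $X$ of the space of quadrics containing $C$. If $r\leq g-4$ and $\deg X>2r$, then $C\cup X$ lies on an integral surface of degree at most $g-2+r$. This surface is a component of the intersection of the quadrics containing $C\cup X$.
\end{theorem}

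The bound on $r$ is again optimal. For a tetragonal curve $C$ and a general curve $X$ of high degree on its threefold scroll, one has $r=g-3$. The statement is of the kind predicted by the conjecture of Eisenbud and Harris in Castelnuovo theory (see \cite{eh} and \cite{pet}). Our proof uses the classical fact that a hyperplane section of a canonical curve is self-associated (see \cite{ep}). From it we construct commuting pencils of matrices, whose joint spectrum turns out to be a hyperplane section of the surface. The passage from linear matrices to sheaves is the one familiar from Ulrich modules \cite{es}. We then count the moduli of canonical curves on such surfaces by adjunction; for earlier counts of this type see \cite{cc}.

One of the two curves has to be canonical for this method. We do not settle the corresponding problem for isogenies between two Prym varieties, and we do not classify the families of dimension exactly $2g+3$.

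All varieties are complex, except in Sections \ref{secspec} and \ref{secsurf}, where we pass to a generic hyperplane.

\section{\bf Summary of classical results}\label{secsumm}

\subsection{}
For a closed subset $T\subset\bP^{g-1}$, let $I_2(T)$ be the space of quadrics containing $T$, and $h_T$ its codimension in the space of all quadrics. We use the following facts (see \cite[Chapter III]{acgh} and \cite{eh}).
\begin{enumerate}
\item[(A)] A general hyperplane section of an integral nondegenerate curve is in linearly general position, and its monodromy is the full symmetric group.
\item[(B)] Any $2m-1$ points in linearly general position in $\bP^{m-1}$ impose independent conditions on quadrics.
\item[(C)] An integral nondegenerate curve of degree $e<2n$ in $\bP^n$ has arithmetic genus at most $e-n$.
\item[(D)] If $T\subset\bP^{g-1}$ is integral and nondegenerate of dimension $j$, then $h_T\geq (j+1)g-\binom{j+1}{2}$. In particular $h_T\geq 4g-6$ if $j\geq3$.
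\item[(E)] (Noether) A smooth canonical curve $C$ has $h_C=3g-3$.
\item[(F)] (Hopf) If a bilinear map $V_1\times V_2\ra V_3$ of nonzero vector spaces has no zero divisors, its image spans a space of dimension at least $\dim V_1+\dim V_2-1$.
\end{enumerate}

\subsection{}
Consider a family of distinct integral curves $C_1$ of geometric genus $g$ on a fixed smooth projective surface $S_1$. By a theorem of Arbarello and Cornalba (\cite{ac}, see also \cite[Section 3B]{hm}), its dimension is at most $h^0(N')$. Here $N'$ is the normal sheaf, modulo torsion, of the normalization map of a general member. As $\deg N'\leq 2g-2-K_{S_1}\cdot C_1$, the dimension is at most
\begin{equation}\label{eqAC}
g-1+\max(1,-K_{S_1}\cdot C_1).
\end{equation}

\section{\bf The spectral curves}\label{secspec}

\subsection{}
Let $C$, $X$ and $r$ be as in Theorem \ref{thm02}, and put $m=g-1$ and $n=\deg X$. Let $k$ be an algebraic closure of the function field of the dual projective space, and $H=\{\xi=0\}$ the generic hyperplane. In this section and the next we work over $k$. Put
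\[
\Gamma=C\cap H,\qquad E=X\cap H,\qquad W=H^0(\omega_C)/k\xi .
\]
The sets $\Gamma$ and $E$ are disjoint and have $2m$ and $n\geq m$ points. We have $\dim W=m$, and we represent points of $H$ by linear forms on $W$.

\begin{lemma}\label{lemgal}
The Galois group of $k$ over the function field acts on $\Gamma\sqcup E$ through the full group $\fS(\Gamma)\times\fS(E)$.
\end{lemma}

\begin{proof}
It surjects onto each factor by (A). By biduality the dual hypersurfaces of $C$ and $X$ are distinct and are not hyperplanes. So a general tangent hyperplane to $C$ is transversal to $X$. The local monodromy around it is a transposition on $\Gamma$ and the identity on $E$, and its conjugates generate $\fS(\Gamma)\times1$.
\end{proof}

Let $M=H^0(\Gamma,\omega_C|_\Gamma)$. It has dimension $2m$, contains $W$, and is a module over the algebra $k^\Gamma$ of functions on $\Gamma$. The symmetric form
\[
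\langle u,v\rangle=\sum_{p\in\Gamma}\Res_p\frac{uv}{\xi}
\]
on $M$ is nondegenerate. It vanishes on $W$ by the residue theorem, so
\begin{equation}\label{eqself}
W^\perp=W .
\end{equation}
For $a\in k^\Gamma$ define $\theta_a\in\Sym^2W^*$ by $\theta_a(w,w')=\langle aw,w'\rangle$. The image of the map $a\mapsto\theta_a$ is the span of the squares $p^2$, $p\in\Gamma$. By (A) and (B), its kernel consists of the constants.

Let $\gamma$ be the dimension of the span of the squares $q^2$, $q\in E$, modulo this image. Equivalently, $\gamma$ is the rank of the restriction to $E$ of the quadrics of $H$ containing $\Gamma$. The space $I_2(C)$ injects into the space of these quadrics, and the two spaces have the same dimension by (B) and (E). Therefore
\begin{equation}\label{eqgamma}
\gamma\leq r\leq m-3,\qquad n>2\gamma .
\end{equation}

A subset $A\subset E$ with $m-1$ or $m$ elements is linearly independent. Let $B_A$ be the space of functions $a\in k^\Gamma$ such that
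\[
\theta_a=\sum_{q\in A}\rho_q(a)\,q^2
\]
for some scalars $\rho_q(a)$. The $\rho_q$ are linear forms on $B_A$ vanishing on $1$.

\begin{lemma}\label{lemB}
We have $\dim B_A=|A|+1-\gamma$. Any two of the forms $\rho_q$, $q\in A$, are linearly independent, and $B_A$ separates the points of $\Gamma$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemgal}, any $\gamma$ of the classes of the $q^2$ form a basis of their span. The space $B_A/k$ is the space of linear relations among the classes with $q\in A$. This gives its dimension. It also shows that any $|A|-\gamma\geq2$ coefficients of a relation can be prescribed. Finally, $B_A$ contains a nonconstant function and is preserved by the Galois automorphisms which fix $E$ pointwise. These permute $\Gamma$ arbitrarily.
\end{proof}

\subsection{}
Let $D\subset E$ have $m$ elements, and choose $t\in B_D$ with $\rho_q(t)\neq0$ for all $q\in D$. Then $\theta_t$ is nondegenerate, so \eqref{eqself} gives
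\begin{equation}\label{eqsplit}
M=W\oplus tW .
\end{equation}
For $b\in B_D$ define endomorphisms $\alpha_b$ and $\beta_b$ of $W$ by
\[
bw=\alpha_b(w)+t\,\beta_b(w).
\]
Pairing with $w'\in W$ gives $\theta_b(w,w')=\theta_t(\beta_b w,w')$, that is,
\begin{equation}\label{eqdiag}
q\circ\beta_b=\frac{\rho_q(b)}{\rho_t{}_{,q}}\,q\qquad(q\in D),\quad\text{where }\rho_{t,q}:=\rho_q(t).
\end{equation}

\begin{lemma}\label{lemcomm}
The endomorphisms $\Phi_b=\alpha_b+z\beta_b$ of $W[z]$, for $b\in B_D$, commute with each other.
\end{lemma}

\begin{proof}
Let $\epsilon:W[z]\ra M$ be the substitution $z\mapsto t$. Then $\epsilon(\Phi_bu)=b\,\epsilon(u)$. So for $b,c\in B_D$ and $w\in W$, the polynomial $[\Phi_b,\Phi_c]w$ is killed by $\epsilon$. By \eqref{eqdiag}, $\beta_b$ and $\beta_c$ commute, so this polynomial has degree at most $1$. By \eqref{eqsplit}, $\epsilon$ is injective on such polynomials.
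\end{proof}

We write $\bP(B_D^*)$ for the space of lines in $B_D^*$, and call $\{x(1)=0\}$ its hyperplane at infinity.

\begin{proposition}\label{propspec}
There are an integral curve $Y_D\subset\bP(B_D^*)$ and a torsion free sheaf $\cF_D$ of rank one on $Y_D$ with the following properties.
\begin{enumerate}
\item $\cF_D$ is generated by $H^0(\cF_D)=W$, and $\chi(\cF_D)=m$.
\item $Y_D$ meets the hyperplane at infinity transversally in the $m$ points $\rho_q$, $q\in D$. The fiber of $\cF_D$ at $\rho_q$ is the quotient $q:W\ra k$.
\item If $x(1)=1$, the dual of the fiber of $\cF_D$ at $x$ consists of the restrictions to $W$ of the forms $\lambda\in M^*$ such that
\begin{equation}\label{eqeigen}
\lambda(bw)=x(b)\lambda(w)\qquad\text{for all } b\in B_D,\ w\in W.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lemcomm}, letting $b$ act as $z_0\alpha_b+z_1\beta_b$ makes $W[z_0,z_1]$ a graded module over $\Sym B_D$. The elements $1$ and $t$ of $B_D$ act as $z_0$ and $z_1$. Let $\cF_D$ be the associated sheaf and $Y_D$ its scheme-theoretic support. The projection $\tau=(1:t):Y_D\ra\bP^1$ is finite and $\tau_*\cF_D=W\otimes\cO_{\bP^1}$. This gives (1).

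The dual of the fiber at a finite point $x$ consists of the $\ell\in W^*$ with $\ell\circ(\alpha_b+x(t)\beta_b)=x(b)\ell$ for all $b$. Extending $\ell$ by $\lambda(w+tw')=\ell(w)+x(t)\ell(w')$ gives (3).

The algebra $\tau_*\cO_{Y_D}$ is a subalgebra of ${\rm End}(W)\otimes\cO_{\bP^1}$, so it is torsion free. Near $z_0=0$ it is generated by the matrices $\beta_b+(z_0/z_1)\alpha_b$. By Lemma \ref{lemB} and \eqref{eqdiag}, for general $b$ this matrix has $m$ distinct eigenvalues there, so the other matrices are polynomials in it. Hence, over a neighborhood of $z_0=0$, the map $\tau$ is \'etale of degree $m$ and $\cF_D$ is invertible. With \eqref{eqdiag} this proves (2). It also proves that $Y_D$ is a reduced curve of degree $m$ and that $\cF_D$ is torsion free of rank one.

By (3), $Y_D$ does not depend on $t$. So the partition of $D$ defined by the components of $Y_D$ is invariant under $\fS(D)$, by Lemma \ref{lemgal}. If $Y_D$ is reducible, it is therefore a union of $m$ lines, one through each $\rho_q$. For $p\in\Gamma$, evaluation at $p$ solves \eqref{eqeigen} for the point $x_p:b\mapsto b(p)$. Thus the $2m$ points $x_p$ lie on $Y_D$, and two of them lie on the same line, say the one through $\rho_q$. Then $\ker\rho_q=B_{D\setminus\{q\}}$ fails to separate two points of $\Gamma$. This contradicts Lemma \ref{lemB}.
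\end{proof}

\section{\bf The surface through $C$ and $X$}\label{secsurf}

The sections $W$ of $\cF_D$ define a rational map $Y_D\dashrightarrow H$. Let $\Sigma_D$ be the closure of its image. It contains $D$.

Fix a subset $A\subset E$ with $m-1$ elements. From now on $D$ runs through the sets $A\cup\{q\}$ with $q\in E\setminus A$. Let $\omega\in W$ be a nonzero element vanishing on $A$. For $c\in B_A$ we have $\theta_c(\omega,\cdot)=0$, so by \eqref{eqself}
\begin{equation}\label{eqomega}
c\,\omega\in W,\qquad cW\subset\omega^\perp .
\end{equation}
By Lemma \ref{lemB} we can choose $a,b\in B_A$ such that $a$ is injective on $\Gamma$, the numbers $\rho_q(a)$, $q\in A$, are nonzero, and the ratios $\rho_q(b)/\rho_q(a)$, $q\in A$, are distinct. Since $\theta_a$ has rank $m-1$, we have $W+aW=\omega^\perp$.

We regard $c\in B_D$ as the rational function $x(c)/x(1)$ on $Y_D$. This function is nonzero if $c\neq0$. Its poles are simple, and they are the points $\rho_q$ with $\rho_q(c)\neq0$. In particular $a$ is a finite morphism $Y_D\ra\bP^1$ of degree $m-1$. As $b/a$ separates the poles of $a$, the function $b$ separates the points of a general fiber of $a$.

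\begin{lemma}\label{lemindep}
The map $Y_D\dashrightarrow\Sigma_D$ is birational, and the curve $\Sigma=\Sigma_D$ does not depend on $D$. The images in $H$ of the points of a general fiber of $a$ are linearly independent.
\end{lemma}

\begin{proof}
The functions $a$ and $b$ generate the function field of $Y_D$. By \eqref{eqeigen} and \eqref{eqomega}, they are the pull-backs of the functions $(a\omega)/\omega$ and $(b\omega)/\omega$ on $H$. This proves birationality.

For general $z\in k$, let $\Lambda$ be the space of linear forms on $\omega^\perp$ which vanish on $(a-z)W$. It has dimension $m-1$. Define $i,j:\Lambda\ra W^*$ by
\[
i(\lambda)(w)=\lambda(w),\qquad j(\lambda)(w)=\lambda(bw).
\]
The map $i$ is injective because $\omega^\perp=W+aW$. By \eqref{eqeigen}, the $m-1$ points of $a^{-1}(z)\subset Y_D$ give nonzero solutions of $j(\lambda)=y\,i(\lambda)$, with $m-1$ distinct values of $y$. As with ordinary eigenvectors, these solutions are linearly independent. So they form a basis of $\Lambda$, and they are the only solutions up to scalars. Since $\Lambda$, $i$ and $j$ do not depend on $D$, neither does the image of $a^{-1}(z)$ in $H$.
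\end{proof}

\begin{proposition}\label{propcurve}
The curve $\Sigma$ has degree at most $m-1+\gamma$ and contains $\Gamma\cup E$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemindep}, $\Sigma$ contains $E$. Its normalization $\tSig$ is also the normalization of every $Y_D$, and the map $a:\tSig\ra\bP^1$ does not depend on $D$. Let $L$ be the pull-back of $\cO_H(1)$ to $\tSig$. It is the pull-back of $\cF_D$ modulo torsion.

{\it A common model.} Let $\cG\subset a_*L$ be the image of $W\otimes\cO_{\bP^1}$. It has rank $m-1$ by Lemma \ref{lemindep}. The kernel of $W\otimes\cO_{\bP^1}\ra\cG$ contains the subbundle $\cO_{\bP^1}(-1)$ spanned at $z$ by $a\omega-z\omega$, so it equals this subbundle. Hence $\chi(\cG)=m$. The subsheaf $a_*\cF_D\subset a_*L$ contains $\cG$ and has the same rank and the same Euler characteristic. Therefore
\[
a_*\cF_D=\cG\qquad\text{for all }D.
\]
It follows that $\cG$ is a module over the subalgebra of $a_*\cO_{\tSig}$ generated by all the $a_*\cO_{Y_D}$. Let $Y$ be the relative spectrum of this subalgebra. It is an integral projective curve with finite birational morphisms
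\[
\tSig\ra Y\ra Y_D .
\]
Moreover $\cG=a_*\cF$, where $\cF$ is a torsion free sheaf of rank one on $Y$ which is generated by $W$ and has $\chi(\cF)=m$.

{\it The genus of $Y$.} The points at infinity of the curves $Y_D$ are smooth, so they give smooth points of $Y$. Those indexed by $A$ are the poles of $a$, hence are the same for all $D$. We obtain $n$ smooth points of $Y$ which map bijectively onto $E$. Call their sum $E$ as well. The space $H^0(\cO_Y(E))$ contains $B_A$. For each $q\in E\setminus A$ it also contains a function of $B_{A\cup\{q\}}$ whose only pole outside $A$ is $q$. Hence
\begin{equation}\label{eqh0}
h^0(\cO_Y(E))\geq (m-\gamma)+(n-m+1)=n+1-\gamma .
\end{equation}
Suppose that $h^1(\cO_Y(E))>0$. Applying (F) to
\[
H^0(\cO_Y(E))\times H^0(\omega_Y(-E))\ra H^0(\omega_Y)
\]
and using Riemann--Roch gives Clifford's inequality $2h^0(\cO_Y(E))\leq n+2$. This contradicts \eqref{eqh0}, since $n>2\gamma$. So $h^1(\cO_Y(E))=0$, and \eqref{eqh0} says that
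\[
p_a(Y)\leq\gamma .
\]

{\it The degree.} A general $w\in W$, as a section of $L$, has no zeros above the singular points of $Y$. So $\deg L$ is at most the length of $\cF/\cO_Yw$. This length is $\chi(\cF)-\chi(\cO_Y)\leq m-1+\gamma$.

{\it The points of $\Gamma$.} Let $p\in\Gamma$. By Proposition \ref{propspec}(3), the quotient $p:W\ra k$ factors through the fiber of $\cF_D$ at $x_p$. This gives a quotient of $\cG$ of length one, supported at $a(p)$. It does not depend on $D$, because $W$ generates $\cG$. Its kernel is therefore stable under every $a_*\cO_{Y_D}$. Thus $p$ factors through the fiber of $\cF$ at a point $y_p\in Y$ above $a(p)$.

The $2m$ points $y_p$ are distinct, and $Y$ has at most $\gamma<2m$ singular points. So some $y_p$ is smooth, and then $p\in\Sigma$. By Proposition \ref{propspec}(3), $\Sigma$ is preserved by the Galois automorphisms which fix $E$ pointwise. Lemma \ref{lemgal} now gives $\Gamma\subset\Sigma$.
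\end{proof}

\begin{proof}[Proof of Theorem \ref{thm02}]
We have $|\Gamma\cup E|=2m+n>2\deg\Sigma$. So every quadric containing $C\cup X$ contains $\Sigma$. Let $S$ be an irreducible component of the intersection of these quadrics which contains $\Sigma$. It is defined over $\bC$. Since $H$ is generic, $\dim S\geq2$. The points of $\Gamma$ and $E$ lie over the generic points of $C$ and $X$, so $S\supset C\cup X$. Therefore
\[
h_S=h_{C\cup X}=3g-3+r<4g-6,
\]
and $S$ is a surface by (D). By Bertini's theorem $S\cap H=\Sigma$. Hence $\deg S\leq m-1+\gamma\leq g-2+r$.
\end{proof}

\section{\bf The moduli of canonical curves on surfaces of low degree}

We say that a family of curves over an irreducible base $U$ has $d$ moduli if the image of $U$ in $\cM_g$ has dimension $d$. We freely replace $U$ by a finite cover of an open subset. In this way the constructions made below on a general member can be carried out in the family.

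\begin{lemma}\label{lemcount}
Consider a family of pairs $C_1\subset S_1$, where $S_1$ is a smooth rational surface with canonical class $K_1$ and $C_1$ is an integral curve with non-hyperelliptic normalization of genus $g\geq3$. If the normalizations have $d$ moduli, then
\[
d\leq g+9-2K_1^2+\max(1,-K_1\cdot C_1).
\]
\end{lemma}

\begin{proof}
We may assume that $U\ra\cM_g$ is quasi-finite. We may also assume that the surfaces are obtained by $j$ successive blow-ups from a fixed surface $S_0$, equal to $\bP^2$ or to a Hirzebruch surface $\bF_n$. Such sequences of blow-ups are parametrized by a variety $T$ of dimension $2j$. The identity component $G$ of the automorphism group of $S_0$ has dimension at least $2K_{S_0}^2-10$. So the nonempty fibers of $U\times G\ra T$ have dimension at least
\[
d+2K_{S_0}^2-10-2j=d+2K_1^2-10 .
\]
A fiber parametrizes curves on a fixed surface. Each curve occurs finitely many times, because its image in $S_0$ has finite stabilizer in $G$. Indeed, the identity component of the stabilizer fixes this image pointwise. It thus fixes a plane curve which is not a line, or at least three points on a general fiber of $\bF_n$, and so it is trivial. Now apply \eqref{eqAC}.
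\end{proof}

\begin{proposition}\label{propmoduli}
Consider a family of pairs $C\subset S\subset\bP^{g-1}$, where $C$ is a smooth canonical curve and $S$ is an integral surface of degree $e\leq 2g-6$. Assume that the curves have $d\geq 2g+4$ moduli. Then
\[
d\leq e+11 .
\]
If moreover $g\geq16$, then for a general member $S$ has isolated singularities, and a desingularization of $S$ has a fibration over $\bP^1$ whose general fiber $F$ is a rational curve of degree $3$ with $C\cdot F=5$.
\end{proposition}

\begin{proof}
Take a general member. By the Hurwitz formula, curves of gonality at most $4$ have at most $2g+3$ moduli, and covers of degree at least $2$ of irrational curves have at most $2g-2$. So $C$ is of neither kind.

{\it Step 1: $S$ is rational, and its hyperplane class is adjoint to $C$.} By (C), a general hyperplane section of $S$ has arithmetic genus at most $e-g+2\leq g-4$. It cannot have $2g-2$ singular points, so $S$ is not singular along $C$. Let $\tS$ be the minimal resolution of the normalization of $S$, with canonical class $K$ and hyperplane class $H$. We identify $C$ with its strict transform. If $s$ is the genus of a general curve in $|H|$, then $s\leq e-g+2$ and
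\[
K\cdot H=2s-2-e<0 .
\]
So $\tS$ is birationally ruled over a curve, whose genus is at most $s<g$. Since $C$ dominates this curve, it is rational, and so is $\tS$.

As $e>2s-2$, restriction to a general curve in $|H|$ gives $h^1(H)=0$ and $h^0(H)=e-s+2\geq g$. Since $(H-C)\cdot H<0$, the space $H^0(H)$ injects into $H^0(\omega_C)$. Hence
\begin{equation}\label{eqinv}
e=g-2+s,\qquad K\cdot H=s-g,\qquad s\leq g-4 .
\end{equation}
In particular the arithmetic and geometric genera of a general hyperplane section of $S$ agree, so $S$ has isolated singularities.

Put $\Delta=K+C-H$. Then $\Delta\cdot H=0$ by \eqref{eqinv}, the bundle $\cO_C(\Delta)$ is trivial, and $h^1(\Delta-C)=h^1(H)=0$. So $\Delta$ is linearly equivalent to an effective divisor disjoint from $C$. This divisor is supported on exceptional curves of the minimal resolution, hence $\Delta^2=K\cdot\Delta\geq0$. By negative definiteness it is zero. Thus $H=K+C$.

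{\it Step 2: adjunction.} Let $N$ be a nef divisor on a smooth rational surface, of positive degree on every $(-1)$-curve. By the cone theorem, the sum of $N$ and the canonical class is nef, with two exceptions: the surface is $\bF_n$ and $N$ has degree at most $1$ on the fibers of a ruling, or the surface is $\bP^2$ and $\deg N\leq2$. For $(\tS,H)$ either exception would give $C$ gonality at most $4$. So $H_1=K+H$ is nef.

Contract successively $(-1)$-curves on which $H_1$ has degree $0$, until none remains. We obtain a surface $S_1$ with canonical class $K_1$, to which $H_1$ descends. The image $C_1$ of $C$ has class $H_1-2K_1$. Define $s_1$ by $2s_1-2=H_1\cdot(H_1+K_1)$. From \eqref{eqinv} and $H\cdot H_1=2s-2$ we compute
\begin{gather}
H_1^2=s+s_1-2,\qquad -K_1\cdot H_1=s-s_1,\nonumber\\
-K_1\cdot C_1=s-s_1+2K_1^2,\qquad K_1^2\geq K^2=g-2s+s_1 .\label{eqK}
\end{gather}

Suppose first that $K_1+H_1$ is nef. Then $s_1\geq1$, and $(K_1+H_1)^2\geq0$ gives $K_1^2\geq s+2-3s_1$. Adding three times the inequality in \eqref{eqK} yields
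\[
4K_1^2\geq 3g-5s+2\geq 22-2g .
\]
If $-K_1\cdot C_1\leq0$, Lemma \ref{lemcount} would give $d\leq g+10-2K_1^2\leq2g-1$. So $-K_1\cdot C_1>0$.

Suppose next that $K_1+H_1$ is not nef. One possibility is that $S_1=\bP^2$ and $\deg H_1\leq2$; then $s\leq6$ and $s_1\geq0$. Otherwise $S_1=\bF_n$ and $H_1\cdot F\leq1$ for a fiber $F$. Since $C_1\cdot F=H_1\cdot F+4$ is at least $5$, we then have $H_1\cdot F=1$ and $s_1=0$. In both cases $-K_1\cdot C_1>0$.

So in all cases $s_1\geq0$, and Lemma \ref{lemcount} and \eqref{eqK} give
\begin{equation}\label{eqfinal}
d\leq g+9+s-s_1=e+11-s_1 .
\end{equation}

{\it Step 3: the fibration.} Let $g\geq16$. From \eqref{eqfinal}, $d\geq2g+4$ and $s\leq g-4$ we get $s_1\leq1$ and $s\geq g-5\geq11$. This excludes the case $S_1=\bP^2$, $\deg H_1\leq2$. If $K_1+H_1$ were nef, we would have $s_1=1$, so $K_1+H_1$ would be orthogonal to $H_1$, with $H_1^2=s-1>0$. By the Hodge index theorem it would be numerically trivial, giving $s-1=K_1^2\leq9$. Hence $S_1=\bF_n$ and $H_1\cdot F=1$. On $\tS$ this means $H\cdot F=3$ and $C\cdot F=5$.
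\end{proof}

\section{\bf Comparison of the Jacobian and the Prym variety}

\subsection{}
Let $Z\subset\cM_g$ be irreducible of dimension $d\geq2g+4$, and suppose that the conclusion of Theorem \ref{thm01} fails for $Z$. The triples formed by a curve, a double cover and an isogeny are parametrized by countably many varieties. So there is a smooth irreducible variety $U$, dominant and generically finite over $Z$, which carries a family of curves $C$, a family of double covers $\tX\ra X$, and an isogeny between the Jacobians $JC$ and the Prym varieties.

Fix a general point of $U$. The curve $C$ is not hyperelliptic. The image $T\subset H^1(T_C)$ of the Kodaira--Spencer map has dimension $d$. Let $T^\perp\subset H^0(\omega_C^2)$ be its annihilator, so that
\begin{equation}\label{eqperp}
\dim T^\perp=3g-3-d\leq g-7 .
\end{equation}
Let $\delta$ be the line bundle on $X$ which defines the cover, and put $L=\omega_X\otimes\delta$. Since $g=g_X-1+\deg\delta$, we have
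\[
g_X\leq g+1,\qquad \deg L=g+g_X-1 .
\]
The isogeny identifies $V=H^0(\omega_C)$ with the space $H^0(L)$ of anti-invariant forms on $\tX$. Let $X_0$ be the image of $X$ under $|L|$. It lies in the same $\bP^{g-1}$ as the canonical curve $C$. Let $R\subset H^0(\omega_C^2)$ be the restriction of $I_2(X_0)$ to $C$.

\begin{lemma}\label{lemivhs}
We have $R\subset T^\perp$.
\end{lemma}

\begin{proof}
The two polarizations differ by a positive self-adjoint endomorphism $\phi$ of the rational variation of Hodge structure. Let $v$ be a tangent vector to $U$, with Kodaira--Spencer classes $\kappa_C(v)$ and $\kappa_{\tX}(v)$. Computing the derivative of the period map in the two ways gives
\[
\kappa_{\tX}(v)(\omega\cdot\omega')=\kappa_C(v)(\omega\cdot\phi\omega')\qquad(\omega,\omega'\in V),
\]
where the products are taken on $\tX$ and on $C$ respectively. The left side is symmetric in $\omega$ and $\omega'$. So if $V_1$ is an eigenspace of $\phi$ and $V_2$ is the sum of the other eigenspaces, then $V_1\cdot V_2\subset T^\perp$. By (F) and \eqref{eqperp}, $V_2=0$, and $\phi$ is a nonzero scalar. A quadric in $I_2(X_0)$ gives the zero quadratic differential on $\tX$. Its restriction to $C$ is therefore killed by every $\kappa_C(v)$.
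\end{proof}

Let $r$ be the rank of the restriction of $I_2(C)$ to $X_0$. Computing $h_{C\cup X_0}$ in two ways gives
\begin{equation}\label{eqtwo}
3g-3+r=h_{X_0}+\dim R .
\end{equation}

\begin{lemma}\label{lemhyp}
The map $X\ra X_0$ is birational, and $h_{X_0}\leq 2g+g_X-1$. The curves $C$ and $X_0$ satisfy the hypotheses of Theorem \ref{thm02}, with $r\leq 2g+g_X-1-d$.
\end{lemma}

\begin{proof}
By \eqref{eqtwo} and Lemma \ref{lemivhs}, $0\leq r\leq h_{X_0}-d$. Put $n=\deg X_0$. Then $2n+1\geq h_{X_0}\geq d$, so $n\geq g+2$. As $\deg L\leq2g$, the map $X\ra X_0$ is birational. Riemann--Roch on $X$ now gives
\[
h_{X_0}\leq 2n+1-g_X\leq 2g+g_X-1 .
\]
Hence $r\leq 2g+g_X-1-d\leq g-4$, and also $r\leq 2n-g_X-2g-3$. Adding the two bounds and using $n\leq g+g_X-1$, we get $2r<n$.

Finally suppose that $X_0=C$. Then $X\cong C$, $\deg\delta=1$, and the moving part of $|L|$ is canonical. So $\delta=\cO_X(x)$ for a point $x$. The branch divisor is then a reduced member of $|2x|$, and $C$ is hyperelliptic, which is not the case.
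\end{proof}

\subsection{}
We can now conclude.

\begin{proof}[Proof of Theorem \ref{thm01}]
By Lemma \ref{lemhyp} and Theorem \ref{thm02}, $C\cup X_0$ lies on a surface $S$ of degree $e\leq g-2+r\leq2g-6$. These surfaces are components of intersections of quadrics, so they form a family after a base change. Proposition \ref{propmoduli} gives
\[
d\leq g+9+r\leq 3g+g_X+8-d .
\]
Since $g_X\leq g+1$ and $d\geq 2g+4$, this forces
\begin{equation}\label{eqlast}
d=2g+4,\qquad g_X\geq g,\qquad r\geq g-5 .
\end{equation}
This proves the theorem when $\dim Z\geq2g+5$.

Assume now that $g\geq37$, and let $F$ be a general fiber of the fibration of Proposition \ref{propmoduli}. Since $S$ has isolated singularities, $X$ maps to its desingularization, birationally onto its image.

The covers $\tX\ra X$ depend on at least $2g+4$ moduli. By \eqref{eqlast} they are either \'etale over a curve of genus $g+1$, or branched at two points of a curve of genus $g$. In both cases, those for which $X$ has gonality at most $3$ depend on at most $2g+3$ moduli. So $X$ meets $F$ in at least $4$ points. Quadrics cut divisors of degree $6$ on $F\cong\bP^1$, so $I_2(X_0)$ restricts to a space of dimension at most $3$ on $F$. Let $f:C\ra\bP^1$ be the map of degree $5$ induced by the fibration. We conclude that
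\begin{equation}\label{eqsix}
R\text{ has rank at most $6$ on the union of two general fibers of }f .
\end{equation}

Put $P=f^*\cO_{\bP^1}(1)$. We claim that $h^0(P^j)=j+1$ for $0\leq j\leq4$. Otherwise some section of $P^4$ does not come from $\bP^1$. As $5$ is prime, it generates the function field of $C$ over that of $\bP^1$. Its discriminant is then a nonzero section of $\cO_{\bP^1}(80)$ which vanishes on the branch divisor of $f$. So $2g+8\leq80$, contrary to the assumption. The claim gives
\[
h^0(\omega_C\otimes P^{-2})=g-8,\qquad h^0(\omega_C\otimes P^{-4})=g-16 .
\]
Hence the subspace
\[
N=df\cdot H^0(\omega_C\otimes P^{-2})\subset H^0(\omega_C^2)
\]
has dimension $g-8$, and it has rank $8$ on the union of two general fibers of $f$.

The map $f$ deforms along $U$, so $T$ lies in the kernel of $H^1(T_C)\ra H^1(f^*T_{\bP^1})$. Dually, $N\subset T^\perp$. We also have $R\subset T^\perp$, and $\dim T^\perp=g-7$. By \eqref{eqtwo}, \eqref{eqlast} and $h_{X_0}\leq3g$,
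\[
\dim R\geq r-3\geq g-8 .
\]
So $R\cap N$ has codimension at most $1$ in $N$. It therefore has rank at least $7$ on the union of two general fibers of $f$, which contradicts \eqref{eqsix}.
\end{proof}

\end{document}
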